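\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\F}{{\bf F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\LM}{LM}

\title[Invariants of $m\,V_2$ via Cayley's operator]
{Modular vector invariants of a cyclic group of prime order
via Cayley's operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V_2$ be the two dimensional indecomposable representation of the
cyclic group $C_p$ over a field $\F$ of characteristic $p$. Campbell,
Shank and Wehlau proved that Richman's generators for
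$\F[m\,V_2]^{C_p}$, with the transfers of degree at most $2(p-1)$
omitted, form both a minimal generating set and a SAGBI basis. We give a
short self-contained proof, valid for all $p$, $m$ and $\F$. It rests on
two observations: certain factors can be deleted from the lead monomial
of an invariant by differentiation or division, and no invariant
contains a monomial $x^Ay^B$ with $|A|<|B|<p$. Neither the
representation theory of $C_p$ nor any counting of dimensions is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

Let a finite group $G$ act linearly on a vector space $V$ over a field
$\F$. Then $G$ acts diagonally on the direct sum $m\,V$ of $m$ copies of
$V$, and so on the symmetric algebra $\F[m\,V]$ of its dual. The fixed
elements form the ring $\F[m\,V]^G$ of {\em vector invariants}. In the
language of Weyl \cite{Weyl}, a list of generators for this ring, for
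every $m$, is a {\em first main theorem}.

The most basic modular example has $\F$ of characteristic $p>0$, the
group $G=C_p$ cyclic of order $p$, and $V=V_2$ its indecomposable
representation of dimension two. In suitable co-ordinates a generator
$\sigma$ of $C_p$ acts on
$$
  \F[m\,V_2]=\F[x_1,y_1,\dots,x_m,y_m]
$$
by $\sigma(x_i)=x_i$ and $\sigma(y_i)=y_i+x_i$.

Richman \cite{richman} conjectured that $\F[m\,V_2]^{C_p}$ is generated
by the $x_i$, the norms of the $y_i$, the determinants $x_iy_j-x_jy_i$
and the transfers of monomials in the $y_i$, and he settled the case
$p=2$. The general case is due to Campbell and Hughes
\cite{campbell-hughes}. Shank and Wehlau \cite{cmipg} then extracted a
minimal generating set. Campbell, Shank and Wehlau \cite{csw} reproved
both results and strengthened them, showing that this minimal set is a
SAGBI basis. They attach multi-linear invariants to certain lattice
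paths, and show that these span by matching a recursion for the number
of paths with one for the indecomposable summands of $\otimes^dV_2$.
Polarisation and restitution then carry the result to other
multi-degrees. Wehlau \cite{wehlau} later derived the generation
statement from his proof of a conjecture of Shank on arbitrary
representations of $C_p$. That route passes through explicit
decompositions of tensor products, Roberts' isomorphism and the first
main theorem for $SL_2(\mathbb{C})$. For the analogous problem in
characteristic $0$, where norms and transfers do not arise, see the
elementary proof of Drensky and Makar-Limanov \cite{dml}.

Here we prove the theorem of Campbell, Shank and Wehlau by factoring the
lead monomial of an arbitrary invariant directly. If the factorisation
were to fail, then differentiating the invariant and dividing it by some
of the $x_i$ would produce an invariant whose lead monomial has degree
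$h$ in the $y_i$ and degree $h-1$ in the $x_i$, for some $h<p$. This is
ruled out by the fact that a non-zero polynomial of degree less than $p$
in one variable cannot have $p$ roots. The argument replaces the module
decompositions, the enumeration of paths and the passage to multi-linear
invariants, and it treats all primes alike.

Several ingredients are borrowed. The second order operator we use is
Cayley's $\Omega$, a standard tool of classical invariant theory, see
\cite{Weyl}. The formula for the lead monomial of a transfer and the
reduction by division by norms are both found in \cite{csw}, and our
proof of minimality is a condensed form of the degree argument of
\cite{cmipg} and \cite{csw}. The two cases of our factorisation
correspond to the two families of paths in \cite{csw}. What appears to
be new is the use of Lemmas~\ref{deletion} and~\ref{obstruction} to show
that there are no other lead monomials. We do not revisit the results of
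\cite{csw} on the module structure of $\F[m\,V_2]$ or on $SL_2(\F_p)$.

Section~\ref{prelim}, Preliminaries, introduces the generators and
computes their lead monomials. Section~\ref{lead}, Lead Monomials,
contains the two lemmas just mentioned. In Section~\ref{generating},
A Generating Set, we combine them to prove the main result,
Theorem~\ref{main}.

\section{Preliminaries}\label{prelim}

Throughout, $\F$ is any field of characteristic $p>0$ and $\F_p$ is its
prime field. Writing $x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_m)$, a
polynomial $f$ is invariant precisely when
$$
  f(x,y+tx)=f(x,y)\quad\text{for all } t\in\F_p .
$$
For $A=(a_1,\dots,a_m)\in\N^m$ we put $x^A=\prod_i x_i^{a_i}$ and
$|A|=\sum_i a_i$, and we compare elements of $\N^m$ entry by entry. The
monomial $x^Ay^B$ has {\em $x$-degree} $|A|$, {\em $y$-degree} $|B|$ and
{\em multi-degree} $A+B$. We call it {\em small} if every entry of $A+B$
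is less than $p$. Divisors of small monomials are small.

As in \cite{csw}, monomials are compared in the graded reverse
lexicographic order with $y_1>x_1>y_2>\dots>y_m>x_m$. Thus, to compare
two monomials of equal degree, one finds the least variable in which
their exponents differ; the monomial with the lower exponent there is
the greater. In particular
\begin{equation}\label{order}
  y_i>x_i \text{ for all } i,\qquad x_iy_j>y_ix_j \text{ for all } i<j .
\end{equation}
The greatest monomial of a non-zero polynomial $f$ is denoted $\LM(f)$,
and we set
$$
  \M=\{\LM(f)\mid 0\neq f\in\F[m\,V_2]^{C_p}\}.
$$
Since $\sigma$ preserves multi-degree, each element of $\M$ is the lead
monomial of a multi-homogeneous invariant.

A set of invariants is a {\em SAGBI basis} for $\F[m\,V_2]^{C_p}$ if
every element of $\M$ is a product of lead monomials of its members.
Such a set generates the ring: the lead term of an invariant can be
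cancelled by a scalar multiple of a product of members, and one
concludes by induction on the lead monomial.

Besides the $x_i$, we need the norms, determinants and transfers
\begin{align*}
  \Norm(y_i)&=\prod_{t\in\F_p}(y_i+tx_i)=y_i^p-x_i^{p-1}y_i,\\
  u_{ij}&=x_iy_j-x_jy_i\qquad(i<j),\\
  \tr(y^E)&=\sum_{t\in\F_p}(y+tx)^E\qquad(E\in\N^m).
\end{align*}
All of these are invariant. By (\ref{order}) we have
$\LM(\Norm(y_i))=y_i^p$ and $\LM(u_{ij})=x_iy_j$.

\begin{lemma}\label{transfer}
Let $y^E=y_{k_1}\cdots y_{k_d}$ be small, with $k_1\le\dots\le k_d$ and
$d\ge p-1$. Then every monomial of $\tr(y^E)$ has $x$-degree at least
$p-1$, and
$$
  \LM(\tr(y^E))=x_{k_1}\cdots x_{k_{p-1}}\,y_{k_p}\cdots y_{k_d}.
$$
\end{lemma}

\begin{proof}
For $C\le E$, the coefficient of $x^Cy^{E-C}$ in $\tr(y^E)$ is
$$
  \prod_{i=1}^m\binom{e_i}{c_i}\cdot\sum_{t\in\F_p}t^{|C|}.
$$
The product is non-zero because each $e_i<p$. The power sum is $0$ when
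$|C|<p-1$ and is $-1$ when $|C|=p-1$. By (\ref{order}), the greatest
monomial $x^Cy^{E-C}$ with $|C|\ge p-1$ has $|C|=p-1$ and has no factor
$y_ix_j$ with $i<j$. It is therefore the monomial in the statement.
\end{proof}

\section{Lead Monomials}\label{lead}

We first give three ways to shorten a small element of $\M$.

\begin{lemma}\label{deletion}
Let $\mu\in\M$ be small, and let $\nu$ be a divisor of $\mu$ of one of
the following forms:
\begin{itemize}
  \item[(a)] $\nu=y_i$;
  \item[(b)] $\nu=x_k$, where $k$ is the largest subscript occurring in
             $\mu$;
  \item[(c)] $\nu=y_ix_j$, where $i<j$.
\end{itemize}
Then $\mu/\nu\in\M$.
\end{lemma}

\begin{proof}
Write $\mu=x^Ay^B$ and choose a multi-homogeneous invariant $f$ with
lead term $\mu$. The chain rule gives
\begin{equation}\label{chain}
  \partial_{y_i}\sigma=\sigma\,\partial_{y_i},\qquad
  \partial_{x_i}\sigma=\sigma\,(\partial_{x_i}+\partial_{y_i}).
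\end{equation}

(a) By (\ref{chain}), $\partial_{y_i}f$ is invariant. Since $0<b_i<p$,
its lead term is $b_i\,\mu/\nu$.

(b) Being multi-homogeneous, $f$ involves no variable less than $x_k$. A
monomial of $f$ not divisible by $x_k$ would therefore exceed $\mu$.
Hence $x_k$ divides $f$, and $f/x_k$ is an invariant with lead monomial
$\mu/\nu$.

(c) By (\ref{chain}), Cayley's operator
$$
  \Omega=\partial_{y_i}\partial_{x_j}-\partial_{x_i}\partial_{y_j}
$$
commutes with $\sigma$, so $\Omega f$ is invariant. Since $0<b_i,a_j<p$,
the lead term of $\partial_{y_i}\partial_{x_j}f$ is $b_ia_j\,\mu/\nu$.
If $\rho$ is a monomial of $\partial_{x_i}\partial_{y_j}f$, then
$\rho\,x_iy_j$ occurs in $f$, and (\ref{order}) gives
$\rho\nu<\rho\,x_iy_j\le\mu$. Thus $\rho<\mu/\nu$, and
$\LM(\Omega f)=\mu/\nu$.
\end{proof}

The next lemma restricts what these deletions can produce.

\begin{lemma}\label{obstruction}
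If $|A|<|B|<p$, then $x^Ay^B$ does not occur in any invariant.
\end{lemma}

\begin{proof}
Let $c$ be the coefficient of $x^Ay^B$ in an invariant $f$. Take new
variables $t$, $v=(v_1,\dots,v_m)$ and $w=(w_1,\dots,w_m)$, and let
$P(t)\in\F[t]$ be the coefficient of $v^Aw^B$ in
$$
  f(v+w,\,tw)-f(v+w,\,-tv).
$$
As $tw=-tv+t(v+w)$ and $f$ is invariant, $P$ vanishes on $\F_p$.

A monomial $x^Cy^D$ of $f$ contributes a scalar multiple of
$$
  t^{|D|}(v+w)^Cw^D-(-t)^{|D|}(v+w)^Cv^D .
$$
The first of these two products involves $v^Aw^B$ only if $C+D=A+B$ and
$D\le B$. The second involves it only if $D\le A$, and then $|D|<|B|$.
Hence $P(t)=c\,t^{|B|}+(\text{terms of lower degree})$. Since $|B|<p$
and $P$ has $p$ roots, $c=0$.
\end{proof}

\begin{example}
Let $p=3$. The monomial $x_1y_2x_3y_4y_5$ occurs in the invariant
$\tr(y_1y_2y_3y_4y_5)$, but it does not lie in $\M$. Otherwise, deleting
$y_2x_3$ would give $x_1y_4y_5\in\M$, which Lemma~\ref{obstruction}
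forbids.
\end{example}

\section{A Generating Set}\label{generating}

Define
\begin{align*}
  \B={}&\{x_i,\ \Norm(y_i)\mid 1\le i\le m\}
        \cup\{u_{ij}\mid 1\le i<j\le m\}\\
       &\cup\{\tr(y^E)\mid 0\le e_i\le p-1\text{ for all }i,\
        |E|>2(p-1)\}.
\end{align*}

\begin{lemma}\label{factor}
Every small $\mu\in\M$ is a product of lead monomials of elements of
$\B$.
\end{lemma}

\begin{proof}
Write
$$
  \mu=x_{i_1}\cdots x_{i_a}\,y_{j_1}\cdots y_{j_b},\qquad
  i_1\le\dots\le i_a,\quad j_1\le\dots\le j_b,
$$
and put $i_r=\infty$ for $r>a$. If $i_r<j_r$ for all $r\le b$, then
$\mu$ is the product of the monomials $x_{i_r}y_{j_r}=\LM(u_{i_rj_r})$
and some of the $x_i$, and we are done. Otherwise, let $n\le b$ be least
with $i_n\ge j_n$. Note that $n-1\le a$. We claim that
\begin{equation}\label{claim}
  i_{s+p-2}\le j_s\quad\text{for some } s \text{ with } 1\le s\le n.
\end{equation}

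To see this, delete $y_{j_{n+1}},\dots,y_{j_b}$ from $\mu$ by
Lemma~\ref{deletion}(a). Next delete the $x_{i_r}$ with $n\le r\le a$,
in decreasing order of $r$. Lemma~\ref{deletion}(b) permits this because
$i_n\ge j_n$. We obtain
$$
  x_{i_1}\cdots x_{i_{n-1}}\,y_{j_1}\cdots y_{j_n}\in\M .
$$
If (\ref{claim}) fails, then Lemma~\ref{deletion}(c) lets us go on to
delete $y_{j_s}x_{i_{s+p-2}}$ for each $s$ with $1\le s\le n-p+1$. What
remains is an element of $\M$ of $y$-degree $h=\min(n,p-1)$ and
$x$-degree $h-1$. This contradicts Lemma~\ref{obstruction} and proves
the claim.

Fix $s$ as in (\ref{claim}). Then $s+p-2\le a$, and
$$
  \mu=\tau\cdot\prod_{r=1}^{s-1}x_{i_r}y_{j_r}\cdot
      \prod_{r=s+p-1}^{a}x_{i_r},
  \quad\text{where}\quad
  \tau=x_{i_s}\cdots x_{i_{s+p-2}}\,y_{j_s}\cdots y_{j_b}.
$$
For $r<s$ we have $i_r<j_r$ by the choice of $n$, so
$x_{i_r}y_{j_r}=\LM(u_{i_rj_r})$. The small monomial $\tau$ has
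$x$-degree $p-1$, and its subscripts, as written, are weakly increasing
by (\ref{claim}). So Lemma~\ref{transfer} gives $\tau=\LM(\tr(y^E))$,
where $E$ is the multi-degree of $\tau$.

It remains to check that $|E|>2(p-1)$. If $n\le s+p-2$, then
$i_n\ge j_n$ forces the $p$ subscripts
$$
  i_n\le\dots\le i_{s+p-2}\le j_s\le\dots\le j_n
$$
to be equal, which is impossible as $\mu$ is small. Hence
$b\ge n\ge s+p-1$, and $|E|=(p-1)+(b-s+1)\ge 2p-1$.
\end{proof}

\begin{theorem}[Campbell, Shank and Wehlau \cite{csw}]\label{main}
The set $\B$ is a SAGBI basis for $\F[m\,V_2]^{C_p}$, and it generates
this algebra minimally.
\end{theorem}

\begin{proof}
Let $f\neq0$ be a multi-homogeneous invariant, of multi-degree
$(d_1,\dots,d_m)$. We show by induction on $\deg f$ that $\LM(f)$ is a
product of lead monomials of elements of $\B$. By Lemma~\ref{factor} we
may suppose that some $d_i\ge p$. As a polynomial in $y_i$, the norm
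$\Norm(y_i)$ is monic of degree $p$, so there are unique $q$ and $r$
with
$$
  f=q\Norm(y_i)+r,\qquad \deg_{y_i}r<p .
$$
Since $\sigma$ fixes $f$ and $\Norm(y_i)$ and preserves degree in $y_i$,
uniqueness shows that $q$ and $r$ are invariant. They are also
multi-homogeneous, and every monomial of $r$ has the multi-degree of
$f$. As $d_i\ge p$, it follows that $r=x_ir'$ with $r'$ invariant. If
$q\neq0$, the lead monomial of $q\Norm(y_i)$ is divisible by $y_i^p$ and
so does not occur in $r$. Therefore $\LM(f)$ is either $y_i^p\LM(q)$ or
$x_i\LM(r')$, and the induction hypothesis applies. Thus $\B$ is a SAGBI
basis, and hence a generating set.

Now suppose that some $g\in\B$ is a polynomial in the other elements of
$\B$. Then $\LM(g)$ occurs in a product $\pi$ of elements of
$\B\setminus\{g\}$, and $\pi$ has the multi-degree of $g$. Each transfer
in $\B$ involves at least three subscripts. So there is no such $\pi$ if
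$g=x_i$, while $g=u_{ij}$ forces $\pi=x_ix_j$ and $g=\Norm(y_i)$ forces
$\pi=x_i^p$. In neither case does $\LM(g)$ occur in $\pi$.

This leaves $g=\tr(y^E)$, for which $\LM(g)$ is small, of $x$-degree
$p-1$ and of $y$-degree greater than $p-1$. By smallness, no factor of
$\pi$ is a norm. In a product of $x_i$'s and $u_{ij}$'s, no monomial has
$y$-degree exceeding its $x$-degree, so some factor of $\pi$ is a
transfer. All monomials of that factor have $x$-degree at least $p-1$,
and all monomials of any further factor have $x$-degree at least $1$.
Hence there is no further factor. So $\pi$ is the transfer in $\B$ of
multi-degree $E$, namely $g$, a contradiction.
\end{proof}

Finally, we note that the particular term order is immaterial.

\begin{corollary}
The set $\B$ is a SAGBI basis for $\F[m\,V_2]^{C_p}$ with respect to
every term order in which $y_i>x_i$ for all $i$.
\end{corollary}

\begin{proof}
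Extend the given order to Laurent monomials, and renumber the summands
of $m\,V_2$ so that $y_1/x_1<\dots<y_m/x_m$. This changes $\B$ only by
signs. Now (\ref{order}) holds, and nothing else about the order was
used to compute the lead monomials of the elements of $\B$. By
Theorem~\ref{main}, the products of these lead monomials make up $\M$.
For any term order, the number of lead monomials of invariants in degree
$d$ is $\dim\F[m\,V_2]^{C_p}_d$. Hence the given order has no lead
monomials of invariants outside $\M$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{campbell-hughes}
H.~E.~A.~Campbell and I.~P.~Hughes,
{\em Vector invariants of $U_2({\bf F}_p)$: a proof of a conjecture of
Richman}, Adv.\ Math.\ {\bf 126} (1997), 1--20.

\bibitem{csw}
H.~E.~A.~Campbell, R.~J.~Shank and D.~L.~Wehlau,
{\em Vector invariants for the two dimensional modular representation of
a cyclic group of prime order}, Adv.\ Math.\ {\bf 225} (2010),
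1069--1094; arXiv:0901.2811.

\bibitem{dml}
V.~Drensky and L.~Makar-Limanov,
{\em The conjecture of Nowicki on Weitzenb\"ock derivations of
polynomial algebras}, J.\ Algebra Appl.\ {\bf 8} (2009), 41--51;
arXiv:0804.2933.

\bibitem{richman}
D.~R.~Richman,
{\em On vector invariants over finite fields},
Adv.\ Math.\ {\bf 81} (1990), 30--65.

\bibitem{cmipg}
R.~J.~Shank and D.~L.~Wehlau,
{\em Computing modular invariants of $p$-groups},
J.\ Symbolic Comput.\ {\bf 34} (2002), 307--327.

\bibitem{wehlau}
D.~L.~Wehlau,
{\em Invariants for the modular cyclic group of prime order via
classical invariant theory}, J.\ Eur.\ Math.\ Soc.\ {\bf 15} (2013),
775--803; arXiv:0912.1107.

\bibitem{Weyl}
H.~Weyl, {\em The classical groups}, Princeton University Press, 1997.

\end{thebibliography}
\end{document}
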